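\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\var}{var}
\newcommand{\X}{\mathcal X}

\begin{document}

\title{Output-sensitive construction of the integrability conditions
of an orthonomic system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An orthonomic system of $r$ equations in $n$ independent variables has an
irredundant sufficient set of integrability conditions, which Marvan's
algorithm finds in time $O(r^3)$. For fixed $n$ we find it in time $O(r^2)$,
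and also in time $(r+K^{\gamma_n})\log^{O(1)}r$, where $K$ is the number of
conditions, $\gamma_n=1$ for $n\le7$, and $\gamma_n<2$ for all $n$. For
$n\ge12$, a combinatorial algorithm with a smaller exponent would refute the
combinatorial clique conjecture.
\end{abstract}

\section{Introduction}

\paragraph{1.}
An orthonomic system of $r$ equations may have about $r^2/2$
cross-derivatives and yet need only $O(r)$ integrability conditions. The
purpose of this paper is to find the necessary conditions without looking at
the remaining pairs of equations.

Marvan~\cite{Mar} constructed a sufficient set of integrability conditions,
proved it irredundant, and gave an algorithm for it with running time
$O(r^3)$. The algebraic counterpart is a minimal generating set for the
syzygies of a monomial ideal, which Eagon~\cite{Ea} had described by means of
the same connected components. In Gr\"obner basis theory the subject goes
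back to the criteria of Buchberger~\cite{Bu} and Gebauer and
M\"oller~\cite{GM}. Caboara, Kreuzer and Robbiano~\cite{CKR} obtain minimal
sets of critical pairs, and Roune and Stillman~\cite{RS} speed up the
elimination of pairs with geometric data structures. These methods begin by
forming all pairs, so they take at least quadratic time however small the
answer is.

\paragraph{2.}
Algorithms whose cost depends on the size of the answer are known for related
problems. Examples are rectangular visibility in the plane~\cite{OW} and the
enumeration of maximal empty orthants~\cite{KRSV} or of the facets of a Scarf
complex~\cite{BT}. When the exponents are in general position, the
integrability conditions correspond to the edges of the Scarf
complex~\cite{BPS}. For $n\le5$ the Dehn--Sommerville relations then bound the
number of facets linearly in the numbers of vertices and edges, so that
\cite{KRSV} is applicable. In six variables the facets can already outnumber
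the edges by a factor of order $r$. Moreover, the left-hand sides of a
differential system are seldom in general position, and perturbing them can
create new edges. We know of no earlier subquadratic bound for arbitrary
systems with few conditions in four or more independent variables.

\paragraph{3.}
Let $K$ be the number of conditions that compare two cross-derivatives; there
are fewer than $r$ others. Our main result, Theorem~\ref{th:main}, constructs
Marvan's set deterministically, for every fixed $n$, in time
\[
O\bigl(\min\{\,r^2,\ (r+K^{\gamma_n})\log^{n+3}r\,\}\bigr).
\]
Here $\gamma_n=1$ for $n\le7$, while for $n\ge8$
\begin{equation}\label{eq:gamma}
\gamma_n=1+\frac{(a-1)(b-1)}{ab-1},\qquad
a=\lfloor n/4\rfloor,\quad b=\lfloor n/2\rfloor-a .
\end{equation}
The first values are
\[
\begin{array}{ccccccc}
\hline
n&\le7&8,9&10,11&12,13&14,15&16,17\\
\gamma_n&1&4/3&7/5&3/2&17/11&8/5\\
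\hline
\end{array}
\]
Thus in up to seven independent variables the cost is, apart from logarithms,
that of reading the left-hand sides and writing the answer. In every
dimension it is subquadratic when $K=O(r)$. For $n\ge12$ we show that the
exponent \eqref{eq:gamma} is matched exactly by a reduction from clique
detection (Theorem~\ref{th:lower}). For $8\le n\le11$ the best exponent is
left open.

The bound $O(r^2)$ only combines Marvan's test with a known kind of data
structure. The main step is Proposition~\ref{prop:split}, which identifies the
nontrivial cross-derivatives with minimal generators of auxiliary ideals in at
most $n/2$ variables. These ideals have no superfluous minimal generators, and
membership in them is cheap to decide. Their generators can therefore be
listed by a method from multicriteria optimization.

\section{Orthonomic systems}

We recall what is needed from \cite{Mar}. Let $\X=\{x_1,\dots,x_n\}$ be the
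set of independent variables and $\X^*$ the monoid of monomials in them. The
symbol $\le$ denotes divisibility, $<$ proper divisibility, and $\var(\mu)$
the set of variables that occur in $\mu$. Derivatives are written $u^k_\mu$
and total derivatives $D_\mu$.

Let $\Sigma$ be a system of $r$ equations $u^k_\sigma=\Phi^k_\sigma$. The
left-hand sides and all their derivatives are called \emph{principal}. The
system is \emph{orthonomic} if the left-hand sides are distinct, each is the
highest derivative of its equation in a given ranking, and the right-hand
sides contain no principal derivative. Let $S$ be a reduction, which
eliminates principal derivatives by means of the prolonged equations.

The construction below treats each dependent variable separately, so we fix
one and drop the index $k$. Let $N$ be the set of monomials $\sigma$ such that
$u_\sigma$ is a left-hand side, $M$ the set of minimal elements of $N$, and
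$I$ the set of all multiples of elements of $M$. The \emph{principal subset}
of $\mu$ is $\X_\mu=\{\sigma\in I\mid\sigma<\mu\}$. Its \emph{components} are
the classes of the equivalence generated by $\le$ on it. We call $\mu$, or the
cross-derivative $u_\mu$, \emph{nontrivial} if $\X_\mu$ has at least two
components. An element of $M$ has an empty principal subset, so it is never
nontrivial.

\begin{construction}[{\cite[Construction 4.4, Definition 4.5]{Mar}}]
\label{con:mar}
For each $\mu\in N\setminus M$ choose $\sigma\in M$ with $\sigma<\mu$, and
take the condition \emph{of the first kind}
\[
\Phi_\mu=SD_{\mu/\sigma}\Phi_\sigma .
\]
For each nontrivial $\mu$ choose $\sigma_1,\dots,\sigma_c\in M$, one in each
component of $\X_\mu$, and take the $c-1$ conditions \emph{of the second kind}
\[
SD_{\mu/\sigma_i}\Phi_{\sigma_i}=SD_{\mu/\sigma_{i+1}}\Phi_{\sigma_{i+1}},
\qquad 1\le i<c .
\]
\end{construction}

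If these conditions hold, then $\Sigma$ is passive, and none of them follows
from the others for all choices of right-hand sides
\cite[Theorem 4.8, Proposition 7.3]{Mar}. We denote by $K$ the number of
conditions of the second kind. In particular, there are at most $K$ nontrivial
monomials.

To \emph{construct} the set means to list the monomials $\mu,\sigma,\sigma_i$
that specify the conditions. As in \cite{Mar}, the work of differentiating and
reducing the right-hand sides is not counted. Time is measured on a random
access machine whose words hold an exponent or $O(\log r)$ bits. Implied
constants depend on $n$, and we assume $r\ge2$.

Let $\Gamma_\mu$ be the graph whose vertices are the variables $x$ with
$\mu/x\in I$, two distinct vertices $x,y$ being adjacent if $\mu/xy\in I$. The
next lemma is contained in \cite[Section 5]{Mar} and \cite{Ea}.

\begin{lemma}\label{lem:graph}
The graph $\Gamma_\mu$ is the union of the complete graphs on the sets
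$\var(\mu/\sigma)$, $\sigma\in M\cap\X_\mu$. Sending $\sigma\in\X_\mu$ to the
component of $\Gamma_\mu$ that contains $\var(\mu/\sigma)$ induces a bijection
between components. If $\sigma,\tau$ lie in different components, then
$\mu=\lcm(\sigma,\tau)$.
\end{lemma}

\begin{proof}
The first statement restates the definition of $I$. If $\sigma\le\tau<\mu$,
then $\emptyset\ne\var(\mu/\tau)\subseteq\var(\mu/\sigma)$, so the map on
components is well defined. It is onto, since $\mu/x$ is sent to the component
of $x$. It is one-to-one, since $\sigma\le\mu/x$ for every
$x\in\var(\mu/\sigma)$, and an edge $xy$ gives $\mu/x\ge\mu/xy\le\mu/y$ in
$\X_\mu$. Finally, if $\var(\mu/\sigma)$ and $\var(\mu/\tau)$ are disjoint,
then $\mu=\lcm(\sigma,\tau)$.
\end{proof}

Hence every nontrivial monomial is the least common multiple of two elements
of $M$, and it carries at most $n-1$ conditions. So $K=O(r^2)$.

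\section{Divisor queries}

For each variable, sort the distinct exponents with which it occurs in $N$,
and replace them by $0,1,2,\dots$ in order. On the elements of $N$ and their
least common multiples this preserves divisibility, least common multiples and
the sets $\var(\mu/\sigma)$. By Lemma~\ref{lem:graph} it does not affect
Construction~\ref{con:mar}. So, after $O(r\log r)$ steps, we may assume that
all exponents are less than $r$.

A \emph{divisor query} to a set $G$ of monomials takes a monomial $\mu$ with
exponents less than $r$. It returns an element of $G$ that divides $\mu$, or
reports that there is none. The following lemma is a form of the multilevel
range searching of Bentley and Maurer~\cite{BM}.

\begin{lemma}\label{lem:query}
Let $G$ consist of $g\le r$ monomials with exponents less than $r$. Divisor
queries to $G$ can be answered
\begin{itemize}
\item[\rm(i)] in time $O(\log^{n+1}r)$, after a preparation of cost
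$O(g\log^{n+1}r)$;
\item[\rm(ii)] in time $O(1)$, after a preparation of cost $O(r^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\beta\ge2$ and $d$ with $\beta^d>r$, and write the numbers $0,\dots,r$
with $d$ digits in base $\beta$. For $e<r$ let $E(e)$ be the set of nonempty
strings of at most $d$ digits that agree with the beginning of $e$ except in
their last digit, which is larger than the corresponding digit of $e$. Then
$\#E(e)\le d\beta$, and $e\le e'$ if and only if some prefix of $e'+1$ belongs
to $E(e)$.

For every $\sigma=x_1^{e_1}\cdots x_n^{e_n}\in G$, store all tuples of
$E(e_1)\times\dots\times E(e_n)$ in a trie, with a pointer to $\sigma$. A
tuple is a word of length $O(d)$ made of digits and commas, and a node of the
trie is an array of $\beta+1$ pointers. This costs $O(g(d\beta)^{n+1})$. To
answer a query with exponents $e_i'$, look up the $d^n$ tuples of prefixes of
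the numbers $e_i'+1$. This costs $O(d^{n+1})$. For (i) take $\beta=2$ and
$d=\lfloor\log_2r\rfloor+1$. For (ii) take
$\beta=\lfloor r^{1/(n+1)}\rfloor+1$ and $d=n+1$.
\end{proof}

Querying $N$ at the monomials $\mu/x$, $\mu\in N$, determines $M$. Querying
$M$ at the same monomials gives the conditions of the first kind. For any
$\mu$, at most $n^2$ queries to $M$ determine $\Gamma_\mu$. If $x$ is a vertex,
the answer to the query $\mu/x$ is an element of $M$ in the component
corresponding to $x$. Thus $O(1)$ queries decide whether $\mu$ is nontrivial
and produce its conditions. We call this \emph{testing} $\mu$.

\begin{proposition}\label{prop:quad}
Construction~\ref{con:mar} can be carried out in time $O(r^2)$.
\end{proposition}

\begin{proof}
Form the least common multiples of all pairs from $M$, remove repetitions by
radix sort, and test each monomial using Lemma~\ref{lem:query}(ii).
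\end{proof}

\section{Splitting of cross-derivatives}

We now look for a way to reach the nontrivial monomials without forming all
pairs.

\begin{definition}
A \emph{splitting} is a pair $(P,Q)$ of complementary nonempty subsets of
$\X$. It \emph{separates} $\mu$ if $\Gamma_\mu$ has vertices in both $P$ and
$Q$, but no edge between $P$ and $Q$.
\end{definition}

By Lemma~\ref{lem:graph}, a monomial is nontrivial if and only if some
splitting separates it. Given a splitting, write $\mu=\mu_P\mu_Q$ with
$\mu_P\in P^*$, $\mu_Q\in Q^*$, and put $M_P=\{\sigma_P\mid\sigma\in M\}$. For
$\pi\in M_P$ define three monomial ideals in the variables $Q$:
\begin{align*}
J_\pi&=\{\kappa\in Q^*\mid \sigma_P<\pi,\ \sigma_Q\le\kappa
 \text{ for some }\sigma\in M\},\\
J'_\pi&=\{\kappa\in Q^*\mid \sigma_P=\pi,\ \sigma_Q\le\kappa
 \text{ for some }\sigma\in M\},\\
L^Q_\pi&=J_\pi\cap J'_\pi .
\end{align*}
Exchanging $P$ and $Q$ gives ideals $L^P_\kappa\subseteq P^*$ for
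$\kappa\in M_Q$. Intersections of this type are familiar from Mayer--Vietoris
computations of Betti numbers~\cite{SC}, where they give upper bounds. Here
every minimal generator of the intersection does contribute.

\begin{proposition}\label{prop:split}
Let $(P,Q)$ be a splitting.
\begin{itemize}
\item[\rm(i)] If $\pi\in M_P$ and $\kappa$ is a minimal element of $L^Q_\pi$,
then $\pi\kappa$ is nontrivial.
\item[\rm(ii)] If $(P,Q)$ separates $\mu$, then $\mu_P\in M_P$ and $\mu_Q$ is
a minimal element of $L^Q_{\mu_P}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Put $\mu=\pi\kappa$. Since $\kappa\in J_\pi$, some element of $M$ divides
$\mu$ properly. Hence $\mu\notin M$, and all divisors of $\mu$ in $M$ are
proper. Let $U$ be the union of the sets $\var(\mu/\sigma)$ over those
divisors $\sigma\in M$ with $\sigma_P<\pi$, and let $U'$ be the same union
over those with $\sigma_P=\pi$. Both sets are nonempty, because
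$\kappa\in J_\pi\cap J'_\pi$, and $U'\subseteq Q$. A variable $x\in U\cap U'$
would give $\kappa/x\in J_\pi\cap J'_\pi$, contrary to minimality. So $U$ and
$U'$ are disjoint. By Lemma~\ref{lem:graph}, each vertex and each edge of
$\Gamma_\mu$ lies within $U$ or within $U'$. Hence $\Gamma_\mu$ is
disconnected.

(ii) Put $\pi=\mu_P$, $\kappa=\mu_Q$. Each set $\var(\mu/\sigma)$ with
$\sigma\in M\cap\X_\mu$ lies within $P$ or within $Q$, and both cases occur.
In the first case $\sigma_P<\pi$, so $\kappa\in J_\pi$. In the second case
$\sigma_P=\pi$, so $\pi\in M_P$ and $\kappa\in J'_\pi$. If $\kappa/x\in J_\pi$
for some $x\in Q$, then there is $\sigma\in M$ with $\sigma_P<\pi$ and
$\sigma_Q\le\kappa/x$. Then $\var(\mu/\sigma)$ meets both $P$ and $Q$, which
is impossible. So $\kappa$ is minimal in $J_\pi$, and hence in $L^Q_\pi$.
\end{proof}

\begin{corollary}\label{cor:sum}
Let $\ell(\pi)$ be the number of minimal elements of $L^Q_\pi$. Then
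\[
\sum_{\pi\in M_P}\ell(\pi)\le K,
\]
and all these elements have exponents less than $r$.
\end{corollary}

\begin{proof}
The products $\pi\kappa$ in Proposition~\ref{prop:split}(i) are distinct
nontrivial monomials, and each is a least common multiple of elements of $M$.
\end{proof}

\begin{lemma}\label{lem:member}
After a preparation of cost $O(r\log^{n+1}r)$, membership in any of the ideals
$L^Q_\pi$ can be decided in time $O(\log^{n+1}r)$, for monomials with
exponents less than $r$.
\end{lemma}

\begin{proof}
We have $\kappa\in J_\pi$ if and only if $(\pi/x)\kappa\in I$ for some
$x\in\var(\pi)$. This takes at most $n$ divisor queries to $M$. Membership in
$J'_\pi$ is one divisor query to
$\{\sigma_Q\mid\sigma\in M,\ \sigma_P=\pi\}$. These sets are obtained by
sorting, and their sizes add up to $\#M$. Apply Lemma~\ref{lem:query}(i).
\end{proof}

\section{Minimal elements}

In this section we list the minimal generators of an ideal that is accessible
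only through membership tests. The method is essentially the one used for
Pareto fronts in \cite{KLV,Eh,JL}, arranged as a sweep in the manner of
\cite{KRSV}. We give a proof because we need a bound on all the work done, and
it must remain valid when the listing is interrupted.

We use the following consequence of the upper bound theorem for monomial
ideals \cite[Theorem 6.3]{BPS}. Fix $h$. If a monomial ideal in $h$ variables
has $g$ generators and contains a power of each variable, then its complement
has $O(g^{\lfloor h/2\rfloor})$ maximal monomials. Indeed, their number is the
last Betti number of the ideal, and the theorem bounds it by the number of
facets of a cyclic $h$-polytope with $O(g)$ vertices.

\begin{lemma}\label{lem:list}
Fix $h\ge1$ and put $e=\max\{1,\lfloor h/2\rfloor\}$. Let
$L\subseteq\{0,\dots,r-1\}^h$ be upward closed, with an unknown number $\ell$
of minimal elements. Given a limit $\lambda\le\infty$, one can list
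$m=\min\{\lambda,\ell\}$ of these elements using $O((m+1)^e\log r)$ membership
tests and other operations.
\end{lemma}

\begin{proof}
Let $g_1\prec\dots\prec g_\ell$ be the minimal elements in lexicographic
order. Write $\bar g$ for $g$ without its first coordinate, and put
$W=\{0,\dots,r-1\}^{h-1}$.

For $w\in W$ let $f(w)$ be the lexicographically least $g\in L$ with
$\bar g\le w$, or $\infty$ if there is none. To compute it, start from
$(r-1,w)$ and lower the coordinates one after another as far as possible
within $L$. With binary search this takes $O(\log r)$ tests. A finite value of
$f$ is a minimal element of $L$, so $f(w)$ is the first $g_i$ with
$\bar g_i\le w$.

Put
\[
W_j=\{w\in W\mid \bar g_i\not\le w\text{ for all }i\le j\}.
\]
Then $W_0=W$, and for $j\ge1$ we have $w\in W_j$ if and only if
$f(w)\succ g_j$. Let $C_j$ be the set of maximal elements of $W_j$. The set
$C_0$ is a single point. After listing $g_1,\dots,g_j$, we hold $C_j$ in a
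balanced search tree ordered by the pairs $(f(w),w)$.

If $j=\ell$, then $f$ has no finite value on $C_j$, and we stop. Let $j<\ell$.
Then $\bar g_{j+1}\in W_j$, since $\bar g_i\le\bar g_{j+1}$ with $i\le j$ would
imply $g_i\le g_{j+1}$. Some $w\in C_j$ lies above $\bar g_{j+1}$. Therefore
the least value of $f$ on $C_j$ is $g_{j+1}$, and we list it.

To pass to $C_{j+1}$, remove all $w$ with $f(w)=g_{j+1}$. These are exactly
the elements of $C_j$ outside $W_{j+1}$. For each removed $w$, and each
coordinate in which $\bar g_{j+1}$ has a positive value $v$, let $w'$ be $w$
with this coordinate lowered to $v-1$. Then $w'\in W_{j+1}$. Insert $w'$ if it
is maximal in $W_{j+1}$ and not yet present. Maximality is checked by
evaluating $f$ at the at most $h-1$ points that cover $w'$. All points now in
the tree are maximal in $W_{j+1}$. Conversely, a point $w''\in C_{j+1}$ lies
below some $w\in C_j$. If $w$ is retained, then $w''=w$. Otherwise $w''$ is
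smaller than $\bar g_{j+1}$ in some coordinate, so it lies below the
corresponding $w'$ and equals it. Thus the tree holds $C_{j+1}$.

A removed point never returns, and each removal causes $O(1)$ evaluations of
$f$ and tree operations. It remains to bound the size of
$C=C_0\cup\dots\cup C_m$. The set
\[
\{(t,w)\mid 0\le t\le m,\ w\in W_t\}
\]
is the complement of the monomial ideal generated by the $m$ exponent vectors
$(i,\bar g_i)$ and one power of each of the $h$ variables. For $w\in C$, let
$t\le m$ be the last index with $w\in C_t$. Then $w$ is maximal in $W_t$. If
$t<m$, then $w\notin W_{t+1}$, for otherwise it would be maximal there too.
So $(t,w)$ is a maximal point of the complement, and
$\#C=O((m+h)^{\lfloor h/2\rfloor})$.
\end{proof}

\section{The algorithm}

If one side of a splitting has at most three variables, Lemma~\ref{lem:list}
spends only a logarithmic number of tests per listed element, and
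Corollary~\ref{cor:sum} bounds the total. Otherwise long lists are expensive.
We then interrupt them, using a distinction between high and low degrees like
that of Alon, Yuster and Zwick~\cite{AYZ}. A separated monomial can be reached
from either side of the splitting, so it is missed only if both lists are
interrupted. Few lists can be long, and the remaining candidates are tested
directly. Since $K$ is unknown, the limits are found by doubling.

\begin{algorithm}
\caption{Candidates for one splitting}\label{alg:split}
\emph{Input}: $M$ and a splitting $(P,Q)$ with $\#Q\le\#P$.\\
\emph{Output}: a set containing all monomials separated by $(P,Q)$.
\begin{algorithmic}[1]
\IF{$\#Q\le3$}
  \RETURN $\{\pi\kappa\mid\pi\in M_P,\ \kappa\text{ minimal in }L^Q_\pi\}$
\ENDIF
\STATE $p:=\lfloor\#P/2\rfloor$, \ $q:=\lfloor\#Q/2\rfloor$, \ $t:=1$
\REPEAT
  \STATE $t:=2t$
  \STATE for each $\pi\in M_P$, list minimal elements $\kappa$ of $L^Q_\pi$
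    with limit $t^{p-1}$
  \STATE for each $\kappa\in M_Q$, list minimal elements $\pi$ of $L^P_\kappa$
    with limit $t^{q-1}$
  \STATE $Z:={}$the set of products $\pi\kappa$ found on lines 7 and 8
\UNTIL{$\#Z\le t^{pq-1}$}
\STATE $H_P:=\{\pi\in M_P\mid\text{the last list for $\pi$ reached its limit}\}$
\STATE $H_Q:=\{\kappa\in M_Q\mid\text{the last list for $\kappa$ reached its limit}\}$
\RETURN $Z\cup\{\pi\kappa\mid\pi\in H_P,\ \kappa\in H_Q\}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:alg}
Algorithm~\ref{alg:split} is correct. It returns $O(K^{\gamma_n})$ monomials
in time $O((r+K^{\gamma_n})\log^{n+3}r)$.
\end{lemma}

\begin{proof}
All lists are produced by Lemma~\ref{lem:list}, with the membership tests of
Lemma~\ref{lem:member}.

Let $\#Q\le3$. The output is correct by Proposition~\ref{prop:split}(ii), and
it has at most $K$ elements. Here $e=1$, so by Corollary~\ref{cor:sum} the
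number of membership tests is
\[
O\Bigl(\sum_\pi(\ell(\pi)+1)\log r\Bigr)=O((r+K)\log r).
\]
This case covers all splittings when $n\le7$.

Let $\#Q\ge4$, so that $p,q\ge2$. By Proposition~\ref{prop:split}(i), all
elements of $Z$ are nontrivial, whence $\#Z\le K$. The loop therefore ends
after $O(\log r)$ rounds, with
\begin{equation}\label{eq:t}
t\le2(K+1)^{1/(pq-1)} .
\end{equation}
Suppose that $(P,Q)$ separates $\mu=\pi\kappa$. Applying
Proposition~\ref{prop:split}(ii) to $(P,Q)$ and to $(Q,P)$ shows that $\kappa$
is minimal in $L^Q_\pi$ and $\pi$ is minimal in $L^P_\kappa$. If
$\pi\notin H_P$ or $\kappa\notin H_Q$, then one of the two lists is complete
and $\mu\in Z$. Otherwise $\mu$ is added on line 13. This proves correctness.

In one round, the list for $\pi$ has length $m\le\min\{\ell(\pi),t^{p-1}\}$,
so
\[
(m+1)^q=O\bigl(1+\ell(\pi)\,t^{(p-1)(q-1)}\bigr).
\]
By Corollary~\ref{cor:sum}, line 7 takes $O((r+Kt^{(p-1)(q-1)})\log r)$
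membership tests. The same holds for line 8 by symmetry. In the last round,
each $\pi\in H_P$ accounts for $t^{p-1}$ elements of $Z$, and different $\pi$
account for different elements. Similarly each $\kappa\in H_Q$ accounts for
$t^{q-1}$ elements. The stopping condition now gives
\[
\#H_P\cdot\#H_Q\le\frac{(\#Z)^2}{t^{p+q-2}}
\le\frac{K\,t^{pq-1}}{t^{p+q-2}}=K\,t^{(p-1)(q-1)} .
\]
By \eqref{eq:t}, the right-hand side is $O(K^{1+1/\theta})$, where
\[
\theta=\frac{pq-1}{(p-1)(q-1)}=1+\frac1{p-1}+\frac1{q-1}.
\]
Among integers $p,q\ge2$ with $p+q\le\lfloor n/2\rfloor$, the value of
$\theta$ is least when the sum is as large and the difference as small as
possible. These are the numbers $a,b$ of \eqref{eq:gamma}, so
$1+1/\theta\le\gamma_n$. Multiplying by the number of rounds and the cost of a
membership test gives the stated time.
\end{proof}

\begin{theorem}\label{th:main}
Fix $n$. Let $\Sigma$ be an orthonomic system of $r$ equations in $n$
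independent and any number of dependent variables, with $K$ conditions of the
second kind. The irredundant sufficient set of Construction~\ref{con:mar} can
be constructed deterministically in time
\[
O\bigl(\min\{\,r^2,\ (r+K^{\gamma_n})\log^{n+3}r\,\}\bigr),
\]
where $\gamma_n=1$ for $n\le7$ and $\gamma_n<2$ is given by \eqref{eq:gamma}
for $n\ge8$. The number $K$ need not be known in advance.
\end{theorem}

\begin{proof}
Consider one dependent variable. Compute $M$ and the conditions of the first
kind with $O(r)$ divisor queries. Run Algorithm~\ref{alg:split} on each of the
fewer than $2^n$ splittings with $\#Q\le\#P$. Every nontrivial monomial is
separated by one of them, so it is among the candidates returned. Remove
repetitions by sorting, and test each candidate. By Lemmas~\ref{lem:query}(i)
and~\ref{lem:alg}, this meets the second bound. Running this procedure and
that of Proposition~\ref{prop:quad} alternately, step by step, until one of
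them ends gives the minimum.

For several dependent variables, sort the equations accordingly and add the
costs. Since $\gamma_n\ge1$, we have $\sum r_k^2\le r^2$ and
$\sum K_k^{\gamma_n}\le K^{\gamma_n}$.
\end{proof}

The pairs $(\sigma_i,\sigma_{i+1})$ of Construction~\ref{con:mar} give a
minimal generating set for the syzygies of $M$ \cite[Section 4]{Ea}. So the
theorem has a purely algebraic form.

\begin{corollary}
Fix $n$, and let a monomial ideal in $n$ variables be given by $r$ generators
and have $K$ minimal first syzygies. A minimal presentation of the ideal, or
equivalently a minimal set of critical pairs generating its syzygies, can be
computed within the time bound of Theorem~\ref{th:main}.
\end{corollary}

\section{Optimality}

For $n\le7$ the second bound of Theorem~\ref{th:main} is optimal up to its
logarithmic factor, since the left-hand sides must be read and $K$ conditions
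written. For $n\ge4$ the first bound is optimal as a function of $r$ alone. To
see this, take the $2m$ monomials $x_1^ix_2^{m+1-i}$ and $x_3^jx_4^{m+1-j}$,
$1\le i,j\le m$. Each of their $m^2$ mixed products has just two divisors in
$M$, and these are coprime, so all the products are nontrivial. Much finer
results on the largest possible $K$ are in \cite{AFT}.

It remains to explain the exponents $\gamma_n>1$. We encode a graph so that
its cliques become nontrivial cross-derivatives. Encoding non-edges by boxes
is an idea of Chan~\cite{Ch}. The additional task here is to keep the number
of all the other conditions small.

\begin{construction}\label{con:clique}
Let $2\le a\le b$, $s=a+b$ and $A\ge B\ge1$. Let $H$ be an $s$-partite graph
with nonempty parts $V_1,\dots,V_s$, the vertices of $V_i$ being numbered
$1,\dots,v_i$. Call the first $a$ parts \emph{left} and the others
\emph{right}. Assume that $v_i\le A$ for left parts and $v_i\le B$ for right
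parts.

Take $2s$ variables $y_i,z_i$, and assign to the vertex $v\in V_i$ the
monomial $y_i^vz_i^{v_i+1-v}$. For a set $T$ with at most one vertex in each
part, let $[T]$ be the product of the monomials of its vertices. Let $N$
consist of
\begin{itemize}
\item[(1)] $[T]$ for all cliques $T$ that meet exactly the left parts;
\item[(2)] $[T]$ for all cliques $T$ that meet exactly the right parts;
\item[(3)] $[T]$ for all non-adjacent pairs $T$ of a left and a right vertex;
\item[(4)] the \emph{separators} $\delta_{i,v}=y_i^{v+1}z_i^{v_i+1-v}$,
$1\le i\le s$, $1\le v<v_i$.
\end{itemize}
Let $\Sigma_H$ be the orthonomic system $u_\sigma=0$, $\sigma\in N$.
\end{construction}

Comparing degrees in $y_i,z_i$, we see that $[T]\le[T']$ if and only if
$T\subseteq T'$, and that no separator divides any $[T]$. Also, no monomial of
types (1)--(3) divides a separator, since it involves at least two parts. As
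$a,b\ge2$, it follows that $N$ is an antichain, so $M=N$. It has
$O(A^a+B^b+AB)$ elements.

\begin{lemma}\label{lem:clique}
If $T$ is an $s$-clique of $H$, then $[T]$ is nontrivial. The number of all
other nontrivial monomials is $O(A^aB+AB^b+A^2B^2)$.
\end{lemma}

\begin{proof}
If $T$ is an $s$-clique, the only divisors of $[T]$ in $M$ are its left and
right factors. They are coprime with product $[T]$, so $\Gamma_{[T]}$ consists
of two disjoint complete graphs.

Let $\mu$ be nontrivial, and suppose first that no separator divides it. Take
$[T],[T']\in M$ in different components of $\X_\mu$, so that $\mu$ is their
least common multiple. If $T\cup T'$ contained vertices $v<v'$ of one part
$V_i$, then $\delta_{i,v}$ would divide $\mu$. Hence $\mu=[T\cup T']$. In
particular, $T$ and $T'$ are not both of type (1) or both of type (2). The
pairs of types (1,3), (2,3) and (3,3) give $O(A^aB)$, $O(AB^b)$ and
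$O(A^2B^2)$ monomials, respectively. Suppose that the types are (1,2) and
$T\cup T'$ is not a clique. Then it contains a pair $T''$ of type (3). Since
$a,b\ge2$, the set $\var(\mu/[T''])$ meets both $\var(\mu/[T])$ and
$\var(\mu/[T'])$, contrary to the choice of $T,T'$. So the types (1,2) give
only cliques.

Now suppose that a separator $\delta=\delta_{i,v}$ divides $\mu$. Take
$\sigma\in M$ in a component of $\X_\mu$ other than that of $\delta$. Then
$\mu=\lcm(\delta,\sigma)$, and it suffices to count such pairs
$(\delta,\sigma)$. There are $O(A)$ separators, so there are $O(A^2B)$ pairs
with $\sigma$ of type (3) or (4). There are $O(A^aB+AB^b)$ pairs in which
$\sigma=[T]$ is of type (1) or (2) and $T$ misses $V_i$.

In the remaining case $\sigma=[T]$, where $T$ contains a vertex $w\in V_i$ and
also a vertex of some other part $V_j$. We claim that $v\in\{w-1,w\}$, which
leaves $O(A^a+B^b)$ pairs. If $v>w$, then $\delta'=\delta_{i,w}$ divides $\mu$,
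and $y_i$ belongs to both $\var(\mu/\delta')$ and $\var(\mu/\sigma)$. If
$v<w-1$, the same holds for $\delta'=\delta_{i,w-1}$ and $z_i$. In either case
$y_j$ belongs to both $\var(\mu/\delta')$ and $\var(\mu/\delta)$. So $\delta$
and $\sigma$ lie in one component, a contradiction.
\end{proof}

\begin{theorem}\label{th:lower}
Fix $n$ and $\gamma\ge1$. Suppose that an algorithm lists the nontrivial
cross-derivatives of every orthonomic system in $n$ independent variables in
time $O((r+K)^\gamma)$.
\begin{itemize}
\item[\rm(i)] Let $n\ge12$, let $a,b$ be as in \eqref{eq:gamma}, and put
$k=2ab-a-b$. Then one can decide in time $O(m^{k\gamma/\gamma_n})$ whether a
graph with $m$ vertices has a $k$-clique.
\item[\rm(ii)] Let $n=10$ or $11$. Then one can decide in time
$O(m^{4\gamma})$ whether such a graph has a $5$-clique.
\end{itemize}
In both cases the reduction uses only exhaustive enumeration and one call of
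the algorithm.
\end{theorem}

\begin{proof}
(i) Here $3\le a\le b$ and $2(a+b)\le n$. Given a graph $G$, let each left
part of $H$ be a copy of the set of $(b-1)$-cliques of $G$, and each right
part a copy of the set of $(a-1)$-cliques. If a part is empty, $G$ has no
$k$-clique. Join two vertices from different parts if the corresponding
cliques are disjoint and their union is a clique. Then $H$ has an $s$-clique
if and only if $G$ has a clique of size $a(b-1)+b(a-1)=k$.

With $A=m^{b-1}$ and $B=m^{a-1}$ we have
\[
A^aB=AB^b=m^{ab-1},\qquad A^2B^2=m^{2a+2b-4}\le m^{ab-1},
\]
the last inequality being equivalent to $(a-2)(b-2)\ge1$. The system
$\Sigma_H$ can be written down in time $O(m^{ab-1})$. If $G$ has no
$k$-clique, then Lemma~\ref{lem:clique} gives $r+K\le Cm^{ab-1}$ for a
constant $C$.

Run the algorithm on $\Sigma_H$ for the time it is allowed on systems with
$r+K\le Cm^{ab-1}$. If it has not finished, then $G$ has a $k$-clique. If it
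has, then by Lemma~\ref{lem:clique} there is a $k$-clique exactly when some
listed monomial is $[T]$ for an $s$-clique $T$ of $H$. This is checked in
constant time per monomial. The total time is $O(m^{(ab-1)\gamma})$, and
$ab-1=k/\gamma_n$ by \eqref{eq:gamma}.

(ii) Take $a=2$, $b=3$, and let the five parts be copies of the vertex set of
$G$, with adjacency inherited from $G$. Then $A=B=m$, the bound of
Lemma~\ref{lem:clique} is $O(m^4)$, and the same argument applies.
\end{proof}

The \emph{combinatorial clique conjecture} \cite{ABV} asserts that no
combinatorial algorithm detects a $k$-clique in time $O(m^{k-\varepsilon})$,
for any fixed $k\ge3$ and $\varepsilon>0$. The word ``combinatorial'' has no
formal definition. It is meant to exclude fast matrix multiplication and
similar algebraic techniques, none of which occur in this paper.

\begin{corollary}\label{cor:opt}
Under the combinatorial clique conjecture, no combinatorial algorithm carries
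out Construction~\ref{con:mar} in time $O((r+K)^\gamma)$ with
$\gamma<\gamma_n$ if $n\ge12$, or with $\gamma<5/4$ if $n=10$ or $11$.
\end{corollary}

\begin{remark}
Several related hardness hypotheses have recently been refuted by algebraic
methods; see \cite[Section 1.3]{BG}. We make no claim that $\gamma_n$ is
optimal among all algorithms. Theorem~\ref{th:lower} itself depends on no
hypothesis. For instance, it shows that an algorithm of any kind that is
near-linear in $r+K$ for $n=4a\ge12$ would detect cliques of size $k=2a(a-1)$
in time $m^{k/2+a-1+o(1)}$. This is close to the square root of exhaustive
search.
\end{remark}

\section{Examples}

\begin{example}
Let $N=\{xyz,\ x^2z,\ y^2z,\ x^2y^2\}$, as in \cite[Example 8.1]{Mar}. The
table shows all the nonempty ideals $L^Q_\pi$ with $\#Q=1$, each ideal being
given by its generator.
\[
\begin{array}{cccccc}
\hline
Q&\pi&J_\pi&J'_\pi&L^Q_\pi&\pi\kappa\\
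\hline
\{x\}&yz&x^2&x&x^2&x^2yz\\
\{x\}&y^2z&x&1&x&xy^2z\\
\{y\}&xz&y^2&y&y^2&xy^2z\\
\{y\}&x^2z&y&1&y&x^2yz\\
\{z\}&x^2y^2&z&1&z&x^2y^2z\\
\hline
\end{array}
\]
The last column consists of the three nontrivial cross-derivatives found in
\cite{Mar}.
\end{example}

The next example shows why $J_\pi$ has to be intersected with $J'_\pi$ before
anything is listed.

\begin{example}
Let $n=4$, and let $N$ consist of the $r=2m$ monomials
\[
\alpha_j=x_3^jx_4^{m+1-j},\qquad \beta_i=x_1^ix_2^{m+1-i}x_3^m,
\qquad 1\le i,j\le m .
\]
The $m^2$ cross-derivatives $\lcm(\beta_i,\alpha_j)=\beta_ix_4^{m+1-j}$ are
distinct. Those with $j<m$ are trivial, because $\alpha_m$ connects $\beta_i$
with the other divisors. Within each family only neighbours give a condition,
so $K=3m-2$. Take $P=\{x_1,x_2\}$, $Q=\{x_3,x_4\}$ and
$\pi=x_1^ix_2^{m+1-i}$. The ideal $J_\pi$ has the $m$ minimal elements
$\alpha_j$, and listing them for every $i$ would take quadratic time. The
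ideal $L^Q_\pi$ has the single minimal element $x_3^mx_4$.
\end{example}

\begin{example}
Let $\Sigma$ prescribe all $r$ derivatives of one function of a given order
$d$. If $\deg\mu\ge d+2$, then $\Gamma_\mu$ is complete. If $\deg\mu=d+1$,
then it has the vertex set $\var(\mu)$ and no edges. Hence
\[
K=\sum_{\deg\mu=d+1}(\#\var(\mu)-1)<nr .
\]
As $d$ grows, Theorem~\ref{th:main} gives time $O(r\log^{n+3}r)$ for $n\le7$,
and subquadratic time for every fixed $n$.
\end{example}

\section{The remaining dimensions}

Our bounds do not meet for $8\le n\le11$. For $n=10,11$ the best exponent of a
combinatorial algorithm lies between $5/4$ (conditionally) and $7/5$. For
$n=8,9$ we have the upper bound $4/3$ and no superlinear lower bound. The
obstacle is the term $A^2B^2$ in Lemma~\ref{lem:clique}, which comes from
pairs of non-edges and is no longer dominated by the other terms when $a=2$.
It is therefore possible that near-linear time extends to nine independent
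variables.

Finally, all our estimates are asymptotic for fixed $n$. The constants and the
logarithmic factor grow at least exponentially with $n$, and the algorithm has
not been implemented. For systems with few equations, the simpler algorithm of
\cite{Mar} may well remain the faster one.

\end{document}
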